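\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnstr}{Construction}
\newtheorem{xmpl}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The Rebuilding Ratio of MDS Array Codes with a Given Number of Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An MDS array code with $r$ parities can rebuild a lost node from a fraction $1/r$ of the remaining elements only if its number of rows is exponential in its length. We study the opposite situation, in which the number of rows $p$ is prescribed and the length $k$ is arbitrary. What is the best ratio when a node is rebuilt from parity sets? For two parities, optimal update and $p=2^m$, we determine the ratio function of Tamo, Wang and Bruck exactly for every $k$. Duplicated zigzag codes are optimal among all such codes, linear or not. As $k\to\infty$, the best ratio with two parities is $\frac12+\frac{1+o(1)}{2\log_2p}$ with optimal update and $\frac12+\frac{1+o(1)}{4\log_2p}$ without it. For $r\ge3$ duplication is not optimal: we construct optimal-update codes whose excess over $1/r$ is smaller by a factor of $r-1$. We prove lower bounds over every alphabet that match the leading term of the constructions within a factor $c_r>\frac12$, where $c_2=1$ and $c_r\to1$.
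\end{abstract}

\section{Introduction}

Consider a systematic MDS array code with $k$ information nodes, $r\ge2$ parity nodes, and $p$ elements in each node. The \emph{rebuilding ratio} is the average fraction of the surviving elements that is read when one information node is erased. It is at least $1/r$ \cite{Dimakis}. Zigzag codes \cite{Zigzag} attain this value with $p=r^{k-1}$ rows. They also have \emph{optimal update}: each information element affects just one element of each parity node. For fixed $r$, exponentially many rows are necessary to reach $1/r$ \cite{Access,Balaji,AG}.

A storage system usually limits the number of rows. How close to $1/r$ can the ratio be for a given $p$? For two parities and optimal update, this quantity was defined in \cite{Zigzag} and called the \emph{ratio function} $R(k)$. That paper showed that $R(k)$ is nondecreasing, and obtained ratios tending to $\frac12+\frac1{2(m+1)}$ for $p=2^m$ by duplicating $m+1$ permutations. Its converse for duplication covers only permutations that are translations by binary vectors, with one prescribed rebuilding rule.

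Without the update requirement, $r^m$ rows suffice to come within a factor $1+1/m$ of the optimum at every length \cite{GR,RTGE}. Guruswami and Jiang \cite{GJ} conjectured that a tradeoff of this kind is essentially tight for repair bandwidth, and the general tradeoff is Open Problem 9 of \cite{Survey}. The recent lower bounds in \cite{LiuWu,Wu,ZLH} come from the finiteness of the field. The bounds proved here do not depend on the alphabet.

We use the rebuilding rule of \cite{Zigzag}, extended to arbitrary codes. The decoder selects some parity elements, and reads them together with all surviving information elements on which they depend. We call this \emph{rebuilding by parity sets}. Our first result is that for two parities, optimal update and $p=2^m$,
\begin{equation}\label{eq:main}
R(k)=\frac12+\frac{u\,\bigl(2k-(m+1)(u+1)\bigr)}{2k(k+1)},
\end{equation}
where $u=\lfloor k/(m+1)\rfloor$. For example, the code in \cite{Zigzag} with four rows, six information nodes and ratio $4/7$ cannot be improved.

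For general $r$, Table~\ref{tab} lists our bounds on the excess over $1/r$. Writing $h(\cdot)$ for the binary entropy in nats, the constant in the table is
\begin{equation}\label{eq:cr}
c_r=\max\left\{\frac{r\,h(1/r)}{2\ln r},\ \frac{\ln r}{2+\ln r}\right\}.
\end{equation}
Thus $c_2=1$, $c_r>\frac12$ for all $r$, and $c_r\to1$. The optimal-update construction is new for $r\ge3$. With three parities it approaches ratio $\frac12$ with $6$ rows, whereas duplicating a zigzag code takes $27$.

\begin{table}[t]
\caption{Excess of the ratio over $1/r$ as $k\to\infty$}\label{tab}
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{|l|c|c|}
\hline
 & Optimal update & Any update\\ \hline
Lower bound & $\dfrac{c_r}{r\log_r(rp)}$ & $\dfrac{c_r(r-1)}{r^2\log_r(rp)}$\\ \hline
Construction & $\dfrac1{r(m+1)}$ & $\dfrac{r-1}{r^2m}$\\ \hline
Rows used & $p=(r-1)r^m$ & $p=r^m$\\ \hline
\end{tabular}
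\end{table}

The idea of the converse is to label each parity element by the set of nodes whose rebuilding uses it. In an efficient code, a parity element used by node $j$ can be paired with one that is not used by $j$ but has almost the same label. Membership of $j$ in a random label is then hard to predict from a small sample of the label. Summing over $j$ shows that the label has large entropy, yet there are only $rp$ parity elements.

We use two ways of sampling. The first is the random ordering in the proof of the Caro--Wei and Tur\'an theorems \cite{AS}, combined with the chain rule as in the area theorem \cite{Area}. The second adapts the relation between information and estimation in the Poisson channel \cite{GSV,AW}. Logarithmic bounds for a related problem on induced matchings appear in \cite{FHS}.

These results fall short of the general tradeoff. They do not cover helpers that send linear combinations of their elements, and for $r\ge3$ the factor $c_r$ remains unless the parity elements are used equally often. Reading rules other than parity sets are covered only for long linear codes with optimal update.

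Section~\ref{sec:con} gives the constructions, and Section~\ref{sec:set} reduces the converse to a problem about labels. Section~\ref{sec:two} proves \eqref{eq:main}. Section~\ref{sec:gen} treats $r$ parities, Section~\ref{sec:any} treats other reading rules, and Section~\ref{sec:end} concludes.

\section{MDS Array Code Constructions}\label{sec:con}

Information nodes are indexed by $[k]=\{1,\dots,k\}$ and parity nodes by $\Z_r$. Elements belong to a finite alphabet $\Sigma$ with $|\Sigma|\ge2$, and codes need not be linear. Let $V$ be the set of the $rp$ parity elements. The \emph{support} $\Gamma(s)\subseteq V$ of an information element $s$ consists of the parity elements that depend on $s$. The code has optimal update if every support contains exactly one element of each parity node.

A \emph{rebuilding set} for node $j$ is a set $Y_j\subseteq V$ which, together with the other information nodes, determines node $j$. Rebuilding reads $Y_j$ and every surviving $s$ whose support meets $Y_j$. Define the \emph{labels}
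$$T(v)=\{j:v\in Y_j\},\qquad T(s)=\bigcup_{v\in\Gamma(s)}T(v),$$
and write $t(v)=|T(v)|$.

Suppose that $|Y_j|=p$ and that $Y_j$ meets the support of every element of node $j$. Then the number of elements read for node $j$ equals the number of information elements $s$ with $j\in T(s)$, because the $p$ erased elements account for the $p$ parity reads. Hence the ratio is
\begin{equation}\label{eq:ratio}
R=\frac{D}{k+r-1},\qquad D=\frac1{kp}\sum_s|T(s)|.
\end{equation}
We define the \emph{overhead} $\delta$ by
\begin{equation}\label{eq:delta}
R=\frac{k}{k+r-1}\left(\frac1r+\delta\right),
\end{equation}
so that $D=k/r+k\delta$. For long codes, $\delta$ is the excess of the ratio over $1/r$.

In both constructions each node has a \emph{type} $(c,b)$, where $c$ is a coordinate and $b\in\Z_r$. For a vector $z$ over $\Z_r$, let $|z|\in\Z_r$ be the sum of its coordinates, and let $z^{c\to b}$ be $z$ with coordinate $c$ replaced by $b$.

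\begin{cnstr}\label{c1}
Let $m\ge0$. Parity node $l$ consists of the elements $(l,z)$ with $z\in\Z_r^{m+1}$ and $|z|\ne l$, so $p=(r-1)r^m$. The elements of a node of type $(c,b)$ are indexed by the $z\in\Z_r^{m+1}$ with $z_c\ne b$. The support of element $z$ is
$$\{(l,z):l\ne|z|\}\ \cup\ \{(|z|,z^{c\to b})\}.$$
An element of node $j$ enters parity node $l$ with coefficient $\gamma_{l,j}$. The node is rebuilt from $Y_j=\{(l,w)\in V:w_c=b\}$.
\end{cnstr}

\begin{thm}\label{t1}
Over a large enough field, the coefficients in Construction~\ref{c1} can be chosen to give an MDS code with optimal update. If all $r(m+1)$ types are used equally often, then
$$\delta=\frac1{r(m+1)}.$$
\end{thm}

\begin{xmpl}
Let $r=3$ and $m=0$, so there are two rows. A node with $b=0$ has supports $\{(0,1),(2,1),(1,0)\}$ and $\{(0,2),(1,2),(2,0)\}$, and is rebuilt from $(1,0)$ and $(2,0)$. A node with $b=1$ has supports $\{(1,0),(2,0),(0,1)\}$ and $\{(0,2),(1,2),(2,1)\}$, so only its first element is read. Likewise one element is read from a node with $b=2$. The ratio tends to $\frac13(1+\frac12+\frac12)=\frac23$.
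\end{xmpl}

\begin{IEEEproof}[Proof of Theorem~\ref{t1}]
If $z_c\ne b$ then $|z^{c\to b}|\ne|z|$. So each support lies in $V$ and has one element in each parity node. The supports of a node of type $(c,b)$ partition $V$. Indeed, $(l,z)$ with $z_c\ne b$ lies only in the support of $z$. An element $(l,w)$ with $w_c=b$ lies only in the support of the unique $z$ that agrees with $w$ outside coordinate $c$ and has $|z|=l$. Also, $Y_j$ has exactly one element in each of these supports, so it is a rebuilding set when the coefficients are nonzero.

Node $j$ enters parity node $l$ through $\gamma_{l,j}$ times a permutation matrix. The code is MDS if every square block submatrix is invertible. Each such determinant is a nonzero polynomial in the $\gamma_{l,j}$, as we see by keeping only the diagonal blocks. Over a large field some assignment makes all of them nonzero.

Let each type be used $n$ times. For element $z$ of a node of type $(c,b)$, the label $T(s)$ consists of the nodes of the $m+1$ types $(c',z_{c'})$ and the nodes of type $(c,b)$. Thus $D=(m+1)n+n=k/r+n$, and $\delta=n/k$.
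\end{IEEEproof}

Duplicating the $r$-parity zigzag code with $r^m$ rows forces each node to read all its copies in full, which gives $\delta\to\frac{r-1}{r(m+1)}$. Construction~\ref{c1} divides this by $r-1$ and uses $r-1$ times as many rows. For $r=2$ it is the duplicated zigzag code with its rows renamed.

The second construction is not new. It repeats the nodes of an optimal-access code, as in \cite{CHLM,GR}. We include it to have its ratio in the present model.

\begin{cnstr}\label{c2}
Let $m\ge1$, $p=r^m$ and $V=\Z_r\times\Z_r^m$. Element $z\in\Z_r^m$ of a node $j$ of type $(c,b)$ enters $(l,z)$ with coefficient $\gamma_{l,j}$ for every $l$, where $(\gamma_{l,j})$ is a Cauchy matrix. If $z_c\ne b$, it also enters $(z_c-b,z^{c\to b})$ with coefficient $\eta\neq0$. The node is rebuilt from $Y_j=\{(l,w):w_c=b\}$.
\end{cnstr}

\begin{thm}\label{t2}
Over a large enough field, Construction~\ref{c2} is MDS for some $\eta\ne0$. If all $rm$ types are used equally often, then $\delta=\frac{r-1}{r^2m}$.
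\end{thm}

\begin{IEEEproof}
The block minors are polynomials in $\eta$ that are nonzero at $\eta=0$, so a suitable $\eta$ exists. For $w_c=b$, the parity element $(0,w)$ gives element $w$ of node $j$. Then $(l,w)$, for $l\ne0$, gives element $w^{c\to b+l}$. If each type is used $n$ times, then $|T(s)|=mn$ when $z_c=b$, and $|T(s)|=mn+n$ otherwise. Hence $D=k/r+\frac{r-1}{r}n$.
\end{IEEEproof}

\section{Formal Problem Settings}\label{sec:set}

Fix any systematic MDS array code and any rebuilding sets $Y_1,\dots,Y_k$. We first put these sets in a standard form.

\begin{lem}\label{l:hall}
If $W$ is a rebuilding set for node $j$, there is an injection $\xi$ from the elements of node $j$ to $W$ with $\xi(s)\in\Gamma(s)$.
\end{lem}

\begin{IEEEproof}
Let $S$ be a set of elements of node $j$, and fix all other information elements. The $|\Sigma|^{|S|}$ values of $S$ give distinct values of $W$, and these differ only in $W\cap\bigcup_{s\in S}\Gamma(s)$. So that set has at least $|S|$ elements, and Hall's theorem applies.
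\end{IEEEproof}

Replacing $Y_j$ by the image of $\xi$ does not increase the number of elements counted as read. We therefore assume that there is a bijection $\xi_j$ from node $j$ to $Y_j$ with $\xi_j(s)\in\Gamma(s)$, and we use no other property of $Y_j$. Then \eqref{eq:ratio} applies, and
\begin{equation}\label{eq:sum}
\sum_{v\in V}t(v)=kp.
\end{equation}

By the MDS property, each parity node $l$ is also a rebuilding set for node $j$. So there is a bijection $\sigma_{l,j}$ from node $j$ to parity node $l$ with $\sigma_{l,j}(s)\in\Gamma(s)$. Under optimal update it follows that the supports of node $j$ partition $V$, and that each contains exactly one element of $Y_j$. This is the setting of \cite{Zigzag}.

A \emph{coupling} for node $j$ is a random pair $(x,y)$ in which $x$ is uniform on $Y_j$ and $y$ is uniform on $V\setminus Y_j$. Its \emph{loss} and \emph{gain} are
$$L=|T(x)\setminus T(y)|,\qquad G=|T(y)\setminus T(x)|.$$
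Note that $L\ge1$, since $j$ is lost. Given a coupling for every node, $\E_j$ is expectation over the coupling for node $j$, and $\E$ also averages over $j\in[k]$. Put
$$\Lambda=\frac{(r-1)\E L+\E G}{r}.$$

\begin{lem}\label{l:coup}
(i) All couplings satisfy $\E G\le\E L$.

(ii) There are couplings with $k\delta\ge\frac{r-1}{r}\Lambda$.

(iii) If the code has optimal update, there are couplings with $k\delta\ge\Lambda$.
\end{lem}

\begin{IEEEproof}
(i) By \eqref{eq:sum} and the Cauchy--Schwarz inequality, $\sum_vt(v)^2\ge k^2p/r$. Therefore
\begin{align*}
\E\,t(x)&=\frac{\sum_vt(v)^2}{kp}\ge\frac kr,\\
\E\,t(y)&=\frac{\sum_vt(v)(k-t(v))}{kp(r-1)}\le\frac kr.
\end{align*}
The claim follows because $G-L=t(y)-t(x)$.

(ii) Fix $j$. For each element $s$ of node $j$ and each $l$, draw an arc from $\xi_j(s)$ to $\sigma_{l,j}(s)$. Every point of $Y_j$ has $r$ outgoing arcs, and every point of $V$ has exactly one incoming arc. Start at a uniform $x\in Y_j$ and follow uniformly chosen outgoing arcs until the walk leaves $Y_j$, at a point $y$.

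By induction on $n$, for each $v\in V$ the walk makes an $n$-th step ending at $v$ with probability $1/(pr^n)$. So the expected number of traversals of each arc is $1/(p(r-1))$. In particular, the walk stops almost surely and $y$ is uniform on $V\setminus Y_j$.

Both ends of the arc given by $(s,l)$ have labels contained in $T(s)$. Hence at most $|T(s)|-t(\sigma_{l,j}(s))$ nodes are dropped from the label along that arc. Every member of $T(x)\setminus T(y)$ is dropped at some step. Using \eqref{eq:sum},
$$\E_jL\le\frac1{p(r-1)}\Bigl(r\sum_{s\text{ in node }j}|T(s)|-kp\Bigr).$$
Averaging over $j$ gives $\E L\le\frac r{r-1}k\delta$. Finally, $\Lambda\le\E L$ by (i).

(iii) Choose $s$ uniformly in node $j$, let $x=\xi_j(s)$, and choose $y$ uniformly among the other $r-1$ elements of $\Gamma(s)$. This is a coupling, since the supports partition $V$. Fix $s$, and for $i\in T(s)$ let $n_i=|\Gamma(s)\cap Y_i|$. Then
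\begin{equation}\label{eq:waste}
|T(s)|-\frac1r\sum_{v\in\Gamma(s)}t(v)=\sum_{i\in T(s)}\Bigl(1-\frac{n_i}r\Bigr).
\end{equation}
Compare each term with the expected contribution of $i$ to $((r-1)L+G)/r$. If $x\in Y_i$, then $i$ is lost with probability $(r-n_i)/(r-1)$, and contributes exactly $1-n_i/r$. If $x\notin Y_i$, then $n_i\le r-1$, and $i$ contributes at most $1/r\le1-n_i/r$. The average of the left side of \eqref{eq:waste} over all information elements is $D-k/r=k\delta$, and the result follows.
\end{IEEEproof}

\section{The Ratio Function for Two Parities}\label{sec:two}

\begin{thm}\label{t:exact}
Let $r=2$, $p=2^m$ and $k\ge1$. The least ratio of a systematic MDS array code with optimal update, over all alphabets and all rebuilding sets, is given by \eqref{eq:main}.
\end{thm}

The proof uses the next lemma, which holds for every $r$. Entropies are in nats.

\begin{lem}\label{l:erasure}
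All couplings satisfy
$$k\,h(1/r)\ \E\frac1{L+G}\le\ln(rp).$$
\end{lem}

\begin{IEEEproof}
Let $U$ be uniform on $V$. Fix an ordering of $[k]$, and let $B_j$ be the set of nodes that precede $j$. By the chain rule,
\begin{equation}\label{eq:chain}
\ln(rp)\ge\sum_jH\bigl(\mathbf 1[U\in Y_j]\bigm|T(U)\cap B_j\bigr).
\end{equation}
To bound the $j$-th term, generate $U$ as follows. Draw $(x,y)$ from the coupling for node $j$. Then let $U=x$ with probability $1/r$, and $U=y$ otherwise. This $U$ is uniform on $V$.

Conditioning on $(x,y)$ can only decrease the term. If $T(x)$ and $T(y)$ agree on $B_j$, then $T(U)\cap B_j$ says nothing about which of the two was chosen. So the term is at least $h(1/r)$ times the probability of this agreement.

Now average \eqref{eq:chain} over all orderings. The symmetric difference of $T(x)$ and $T(y)$ contains $j$ and has $L+G$ members. The labels agree on $B_j$ exactly when $j$ is the first of these members, which has probability $1/(L+G)$.
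\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:exact}]
Write $M=m+1$ and $u=\lfloor k/M\rfloor$. Take the couplings of Lemma~\ref{l:coup}(iii), and let $d=L+G$. Then $k\delta\ge\E d/2$, and Lemma~\ref{l:erasure} gives $\E(1/d)\le M/k$.

Since $d$ is a positive integer, $(d-u)(d-u-1)\ge0$, that is, $d\ge2u+1-u(u+1)/d$. Hence
$$\E d\ge d^*:=2u+1-\frac{u(u+1)M}k.$$
By \eqref{eq:delta}, $R\ge\frac{k+d^*}{2(k+1)}$, which is the right side of \eqref{eq:main}.

For equality, use Construction~\ref{c1} with $n_c$ nodes of type $(c,1)$, where $n_c\in\{u,u+1\}$ and $\sum_cn_c=k$. The label of an element of a node of type $(c,1)$ contains all the nodes of that type. It contains each other node for half of the elements. Thus
$$D=\frac k2+\frac1{2k}\sum_cn_c^2=\frac{k+d^*}2,$$
because $\sum_cn_c^2=Mu^2+(k-uM)(2u+1)=kd^*$.
\end{IEEEproof}

\textbf{Remark:} The excess in \eqref{eq:main} is $\sum_cn_c(n_c-1)/(2k(k+1))$. It is proportional to the least number of edges in a graph on $k$ vertices with no independent set of size $m+2$. So Theorem~\ref{t:exact} has the form of Tur\'an's theorem, although no graph is assumed: two nodes may interfere on any fraction of their rows.

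\section{Generalization to $r$ Parities}\label{sec:gen}

Call the rebuilding sets \emph{balanced} if each has size $p$ and every parity element belongs to exactly $k/r$ of them. The sets in Theorems~\ref{t1} and~\ref{t2} are balanced.

\begin{thm}\label{t:gen}
Every systematic MDS array code with $r$ parities and $p$ rows, rebuilt by parity sets, satisfies
$$\delta\ge\frac{c_r(r-1)}{r^2\log_r(rp)}.$$
If the code has optimal update, then
$$\delta\ge\frac{c_r}{r\log_r(rp)}.$$
For balanced rebuilding sets, both bounds hold with $1$ in place of $c_r$.
\end{thm}

For large $r$, Lemma~\ref{l:erasure} loses a factor close to $2$. The reason is that it also reveals the nodes absent from a label, and in our constructions this breaks a pair $(x,y)$ while providing little information. The next lemma reveals only the nodes that are present.

\begin{lem}\label{l:poisson}
All couplings satisfy $\frac kr\,\E\,\Phi(L,G)\le\ln(rp)$, where
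$$\Phi(L,G)=\int_0^\infty e^{-\tau L}\ln\bigl(1+(r-1)e^{\tau(L-G)}\bigr)\,d\tau.$$
\end{lem}

\begin{IEEEproof}
Let $U$ be uniform on $V$. Reveal each member of $T(U)$ after an independent exponential time of mean $1$, and let $O_\tau$ be the set revealed by time $\tau$. For $O\subseteq[k]$ define
$$\omega(v,O)=e^{-\tau t(v)}\,\mathbf 1[O\subseteq T(v)],\qquad w(O)=\sum_v\omega(v,O),$$
both of which depend on $\tau$. Then
\begin{equation}\label{eq:joint}
\Pr(U=v,\ O_\tau=O)=\frac{(e^\tau-1)^{|O|}}{rp}\,\omega(v,O).
\end{equation}
So $\Pr(U=v\mid O_\tau=O)=\omega(v,O)/w(O)$, and
$$F(\tau):=H(U\mid O_\tau)=\mathrm{E}[\ln w(O_\tau)]+\tau\,\mathrm{E}[t(U)].$$
Here $\mathrm E$ is expectation over $U$ and the revealing times. We have $F(0)=\ln(rp)$ and $F\ge0$.

We now differentiate $F$. For fixed $O$, the derivative of $\ln w(O)$ is $-\mathrm E[t(U)\mid O_\tau=O]$. On average this cancels the derivative of $\tau\,\mathrm E[t(U)]$. What remains comes from the jumps of $O_\tau$, in which each $j\in T(U)\setminus O_\tau$ is added at rate $1$. Since $\sum_{v\in Y_j}\omega(v,O)=w(O\cup\{j\})$, equation \eqref{eq:joint} gives
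\begin{equation}\label{eq:der}
-F'(\tau)=\sum_j\sum_{O\not\ni j}\frac{(e^\tau-1)^{|O|}}{rp}\,\psi(a_{j,O},b_{j,O}),
\end{equation}
where $a_{j,O}=w(O\cup\{j\})$, $b_{j,O}=w(O)-a_{j,O}$, and
$$\psi(a,b)=a\ln(1+b/a),\qquad\psi(0,b)=0.$$

The function $\psi$ is concave and homogeneous of degree one. The marginals of the coupling give
$$a_{j,O}=p\,\E_j\omega(x,O),\qquad b_{j,O}=p(r-1)\,\E_j\omega(y,O).$$
By Jensen's inequality,
$$\psi(a_{j,O},b_{j,O})\ge p\,\E_j\psi\bigl(\omega(x,O),(r-1)\omega(y,O)\bigr).$$
The quantity inside the expectation vanishes unless $O\subseteq T(x)\cap T(y)$. In that case $j\notin O$, and the quantity equals
$$e^{-\tau t(x)}\ln\bigl(1+(r-1)e^{\tau(L-G)}\bigr).$$
The sum of $(e^\tau-1)^{|O|}$ over these $O$ is $e^{\tau(t(x)-L)}$. Substituting in \eqref{eq:der},
$$-F'(\tau)\ge\frac kr\,\E\Bigl[e^{-\tau L}\ln\bigl(1+(r-1)e^{\tau(L-G)}\bigr)\Bigr].$$
Integrating over $\tau$ completes the proof.
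\end{IEEEproof}

\begin{lem}\label{l:phi}
Let $\lambda=\ln r$. For $L>0$ and $G\ge0$,
$$\Phi(L,L)=\frac\lambda L,\qquad\Phi(L,G)\ge\frac{\lambda^2}{\lambda L+2G}.$$
\end{lem}

\begin{IEEEproof}
The first identity is immediate. The logarithm in the definition of $\Phi$ is nonnegative and at least $\lambda-\tau G$. This settles the case $G=0$. If $G>0$, put $a=\lambda L/G$. Then
$$\Phi(L,G)\ge\int_0^{\lambda/G}\!e^{-\tau L}(\lambda-\tau G)\,d\tau=\frac{\lambda^2}G\cdot\frac{a-1+e^{-a}}{a^2}.$$
The last fraction is at least $1/(a+2)$, because this is equivalent to $(a+2)e^{-a}+a-2\ge0$. That function vanishes at $0$ and has derivative $1-(a+1)e^{-a}\ge0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:gen}]
Let $K=k/(r\log_r(rp))$. By parts (ii) and (iii) of Lemma~\ref{l:coup}, it is enough to prove $\Lambda\ge c_rK$ for all couplings.

Lemma~\ref{l:erasure} and Jensen's inequality give
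$$\frac{\E L+\E G}2\ge\frac{r\,h(1/r)}{2\lambda}\,K.$$
Lemmas~\ref{l:poisson} and~\ref{l:phi} and Jensen's inequality give
$$\frac{\lambda\,\E L+2\,\E G}{\lambda+2}\ge\frac\lambda{\lambda+2}\,K.$$
Each left side is an average of $\E L$ and $\E G$ that puts weight at least $1/r$ on $\E G$. Since $\E G\le\E L$, each is at most $\Lambda$. By \eqref{eq:cr}, $\Lambda\ge c_rK$.

For balanced sets we have $t(x)=t(y)$, so $L=G$. Lemma~\ref{l:poisson} then reads $\frac{k\lambda}r\E(1/L)\le\ln(rp)$, and hence $\Lambda=\E L\ge K$.
\end{IEEEproof}

Let $\rho_r(p)$ be the lower limit, as $k\to\infty$, of the least ratio for rebuilding by parity sets with $p$ rows. Let $\rho^{\rm u}_r(p)$ be the same quantity for codes with optimal update.

\begin{cor}\label{cor}
For fixed $r$ and $p\to\infty$, up to additive errors of $O(1/\log^2p)$,
\begin{align*}
\frac{c_r}{r\log_rp}&\le\rho^{\rm u}_r(p)-\frac1r\le\frac1{r\log_rp},\\
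\frac{c_r(r-1)}{r^2\log_rp}&\le\rho_r(p)-\frac1r\le\frac{r-1}{r^2\log_rp}.
\end{align*}
For $r=2$ the two sides coincide in each line.
\end{cor}

\begin{IEEEproof}
The lower bounds follow from Theorem~\ref{t:gen}. For the upper bounds, stack independent codes over a common field, with $k$ divisible by the number of types in each. The stack is MDS, and its overhead is the average of the overheads, weighted by numbers of rows.

For $\rho_r$, follow the base-$r$ expansion of $p$ and use Construction~\ref{c2}. For $\rho_r^{\rm u}$, follow the expansion of $\lfloor p/(r-1)\rfloor$ and use Construction~\ref{c1}. Fewer than $r$ rows are left over, and we protect them by a scalar MDS code. The codes whose parameter $m$ is $i$ below the largest one occupy a fraction $O(r^{-i})$ of the rows. Theorems~\ref{t1} and~\ref{t2} now give the stated bounds.
\end{IEEEproof}

In particular, $\rho_r(p)\le(1+\varepsilon)/r$ requires
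$$p\ \ge\ r^{\frac{c_r(r-1)}{r\varepsilon}-1}.$$
So the exponent $1/\varepsilon$ of \cite{GR} is optimal for rebuilding by parity sets, up to a factor that tends to $1$ as $r\to\infty$ and $\varepsilon\to0$.

\section{Generalized Rebuilding Algorithms}\label{sec:any}

A decoder could combine parity elements so that some information elements cancel and need not be read. For long linear codes with optimal update, this gives no advantage.

\begin{thm}\label{t:any}
Consider a linear systematic MDS array code with optimal update. Suppose node $j$ is determined by an arbitrary set of $A$ surviving elements. Then some rebuilding set for node $j$ reads at most $A+p+(r-1)p^r$ elements.
\end{thm}

\begin{IEEEproof}
Associate with each information element the vector of its coefficients in the parity elements. There are $p^r$ possible supports. Call one \emph{heavy} if it is the support of at least $r$ unread surviving information elements. These elements lie in different nodes. The vectors of any $r$ of them are linearly independent, since a dependency would give a nonzero codeword on at most $r$ nodes. So they span all the vectors supported on that heavy set.

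Suppose that the support of an element $s$ of node $j$ is covered by heavy sets. Then the vector of $s$ is a linear combination of vectors of unread surviving elements. This gives a codeword that is nonzero at $s$ and zero at every element that was read, a contradiction.

We can therefore choose, in the support of each element of node $j$, one parity element that lies in no heavy set. These choices form a rebuilding set $Y_j$. A support that meets $Y_j$ is not heavy, so it belongs to at most $r-1$ unread surviving elements. Rebuilding from $Y_j$ thus adds at most $(r-1)p^r$ information reads and $p$ parity reads.
\end{IEEEproof}

For fixed $p$ and $r$, the change in the ratio is $O(1/k)$. Hence the limiting lower bounds for optimal update hold for linear codes under every reading rule. In particular, for linear optimal-update codes with two parities and $2^m$ rows, the least ratio under arbitrary reads tends to exactly $\frac12+\frac1{2(m+1)}$.

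\section{Concluding Remarks}\label{sec:end}

We determined the ratio function for two parities and $2^m$ rows. We also found the leading term of the excess for two parities and any number of rows, with and without optimal update. In that case optimal update doubles the excess, or equivalently, roughly squares the number of rows needed for a given ratio. For $r$ parities and balanced rebuilding sets, the corresponding factor in the excess is $r/(r-1)$.

We expect that $c_r$ can be replaced by $1$ for all $r$. Our proof loses only on pairs whose loss and gain differ. It would also be of interest to find small fields for Construction~\ref{c1}. The harder question is whether helpers that send linear combinations can approach $1/r$ with far fewer rows. The present argument does not apply to them, because it relies on the labels of individual parity elements.

\end{document}
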